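# Algebraic manipulation detection with redundancy independent of the message length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong algebraic manipulation detection (AMD) code with error $2^{-\kappa}$ needs about $2\kappa$ bits of redundancy. In the known constructions the redundancy also grows with the message length, and for systematic codes it must. We show that in general it need not. Redundancy $2\kappa+O(\log\kappa)$ suffices for messages of every length, in every finite abelian group, with polynomial-time encoding and decoding. We also show that the classical lower bound cannot be attained for long messages.

## 1. The problem and the results

Logarithms are to base 2. Let $G$ be an abelian group of order $n$. A *(strong) AMD code* in $G$ with $m$ messages and error $\epsilon$ consists of disjoint sets $A_1,\dots,A_m\subseteq G$ and random encodings $E(s)\in A_s$ such that
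$$\Pr\Big[E(s)+\Delta\in\bigcup_{s'\ne s}A_{s'}\Big]\le\epsilon\qquad\text{for all }s\text{ and all }\Delta\neq0 .$$
The message length is $u=\log m$, and the *redundancy*, or tag length, is $\log(n/m)$. We assume $\epsilon\le1/2$ and write $\kappa=\log(1/\epsilon)$. Let $M(G,\epsilon)$ be the largest possible $m$.

Finding the least redundancy has been the basic quantitative problem about these codes since Cramer, Dodis, Fehr, Padró and Wichs introduced them [4].

### Previous results

* **Lower bound.** One has $M(G,\epsilon)\le1+\epsilon^2(n-1)$, so the redundancy is at least $2\kappa-O(1)$ [4, 5, 9]. Paterson and Stinson [10] derive this by multiplying the bounds from two attacks: choosing a random shift, and guessing the encoding. They characterize the extremal codes as external difference families.
* **General construction.** The polynomial code of [4] has redundancy $2\kappa+2\log(u/\kappa+3)+O(1)$.
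* **Constant error.** Cramer, Padró and Xing [6] give an efficient randomized construction with redundancy about $\log u$. They call it optimal because it meets a lower bound of $\log u+\Omega_\epsilon(1)$.

The last bound rests on the *systematic* form $E(s)=(s,r,f(s,r))$, with $r\in R$ and $f(s,r)\in T$. In that form the functions $f(s,\cdot)$ must be distinct, so $|T|^{|R|}\ge m$ and the redundancy is at least $\log u$. The same barrier applies to the recent systematic codes of Shao and Mishima [12].

Thus, for fixed $\epsilon$, the known constructions give $O(n/\log n)$ messages, while the upper bound is linear in $n$. To my knowledge it was open whether the redundancy can stay bounded as $u\to\infty$, for any fixed $\epsilon$ and any choice of groups.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every finite abelian group $G$ and every $\epsilon=2^{-\kappa}\le1/2$,
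$$M(G,\epsilon)\ \ge\ \frac{\epsilon^2|G|}{C\kappa^{C}} .$$
The codes have the following further properties.

1. Encoding is uniform on sets $A_s$ of equal size. Every nonzero shift is detected with probability at least $1-\epsilon$, even a shift that preserves the message.
2. Given $G$ as a product of cyclic groups, a randomized algorithm constructs such a code with probability at least $1-\epsilon$. Construction, encoding and decoding take time polynomial in $\log|G|$.
3. For $G=\mathbb F_2^N$ and fixed $\epsilon$, the construction can be made deterministic.

The optimal redundancy is therefore $2\kappa+O(\log(\kappa+1))$, **uniformly in the message length**.

**Theorem 2.** For fixed $\epsilon$ and $|G|\to\infty$,
$$M(G,\epsilon)\le\Big(\frac{\epsilon^2}{2-\epsilon}+o(1)\Big)|G| .$$

**Application to secret sharing.** As in [4], encode a $u$-bit secret and share the codeword by Shamir's scheme over $\mathbb F_{2^N}$, where $2^N$ exceeds the number of parties. A coalition below the threshold can only add a shift independent of the encoding. So its cheating succeeds with probability at most $2^{-\kappa}$, even if it knows the secret. By Theorem 1, shares of $u+2\kappa+O(\log(\kappa+1))$ bits suffice. This matches the lower bound of Ogata, Kurosawa and Stinson [9] up to the last term.

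### Approach

We follow the viewpoint of [10]. To be nearly optimal against both attacks, a code needs blocks $A_s$ of size $k\approx1/\epsilon$ that cover about a $1/k$ fraction of $G$. Each nonzero translate of a block must meet the union of the blocks in very few points. We construct such bounded strong external difference families, with $(\log k)^{O(1)}$ points of intersection, in arbitrarily large groups.

The encoder reversibly modifies the message so that each part of it carries a check on another part. This use of occupied memory is in the spirit of catalytic computation [2]. The checks use Behrend's sphere argument [1], in a form familiar from constructions of induced matchings [7]. The other ingredients are a Feistel step, list recovery of random codes, and tables resembling the two-server retrieval scheme of [3].

Throughout, $t$ is an integer larger than a suitable absolute constant, and
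$$w=t^4,\qquad e=t^{20},\qquad q=t^{21}.$$
A random function into a finite set $Z$ is *$k$-good* if its values at any $k$ distinct points are independent and each takes any given value with probability at most $2/|Z|$.

## 2. Reduction to a digest

Let $R,T,B$ be abelian groups with $2^t/6<|R|,|T|\le2^t$. Suppose we have a message set $S\subseteq B$, permutations $\Pi_r$ of $B$ for $r\in R$, and a *digest* map $\mathrm{Dig}:R\times B\to\Sigma$. For $s\in S$, $\delta\in R$ and $\Delta\in B$, put
$$f_{s,\delta,\Delta}(r)=\mathrm{Dig}\big(r+\delta,\ \Pi_r(s)+\Delta\big).$$
Consider two conditions, with an integer parameter $\Lambda$.

* **(A)** For $s\in S$ and $\Delta\ne0$, the functions $f_{s,0,\Delta}$ and $f_{s,0,0}$ agree at no more than $\Lambda$ points.
* **(B)** All the functions $f_{s,\delta,\Delta}$ lie in a family $\mathcal F$ of size at most $2^\Lambda$.

**Lemma 3.** Assume (A) and (B), and put $\lambda=2\Lambda+3t$. Let $H:R\times\Sigma\to T$ be $2\lambda$-good, and define
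$$A_s=\big\{\big(r,\ \Pi_r(s),\ H(r,f_{s,0,0}(r))\big):r\in R\big\}\subseteq R\times B\times T .$$
These sets are disjoint. With probability at least $1-2^{-t}$, every nonzero translate of every $A_s$ meets $\bigcup_{s'}A_{s'}$ in at most $7\Lambda+9t$ points.

*Proof.* Disjointness holds because each $\Pi_r$ is injective.

Fix $f,f'\in\mathcal F$, $\delta\in R$ and $\eta\in T$. Call $r$ a *hit* if the points $(r,f(r))$ and $(r+\delta,f'(r))$ are distinct and
$$H(r+\delta,f'(r))=H(r,f(r))+\eta .$$
The pair of points belonging to $r$ can meet only the pairs belonging to $r\pm\delta$. So among any $3\lambda$ hits there are $\lambda$ with disjoint pairs. The probability of $3\lambda$ hits is therefore at most
$$\binom{|R|}{\lambda}\Big(\frac2{|T|}\Big)^\lambda\le\frac{12^\lambda}{\lambda!}\le2^{-\lambda}.$$
There are at most $2^{2\Lambda+2t}$ choices of $(f,f',\delta,\eta)$. With probability at least $1-2^{-t}$, each has fewer than $3\lambda$ hits.

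Suppose a nonzero shift $(\delta,\Delta,\eta)$ takes the $r$-th element of $A_s$ to a codeword. Put $f=f_{s,0,0}$ and $f'=f_{s,\delta,\Delta}$. Either $r$ is a hit, or $\delta=0$, $f'(r)=f(r)$ and $\eta=0$. In the second case $\Delta\ne0$, so (A) allows at most $\Lambda$ values of $r$. The total is at most $3\lambda+\Lambda$. ∎

Our task is to achieve (A) and (B) with $\Lambda=t^{O(1)}$, however large $B$ is.

## 3. Arranging the group

Write $G\succeq G'$ if there is an injection $\phi:G'\to G$ such that
$$\phi(a)-\phi(b)=\phi(c)-\phi(d)\ \Longrightarrow\ a-b=c-d .$$
A code in $G'$ then gives a code in $G$ with the same guarantees. Indeed, all pairs in the image with a given nonzero difference come from a single nonzero difference in $G'$.

The relation $\succeq$ is transitive and respects direct products. Also $\mathbb Z_n\succeq\mathbb Z_N$ whenever $N\le n/2$, using the representatives $0,\dots,N-1$.

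**Lemma 4.** If $|G|>2^t$, then $G\succeq R\times G'$ for some groups with $2^t/6<|R|\le2^t$ and $|R||G'|\ge|G|/4$.

*Proof.* Write $G$ as a product of cyclic groups. Take the longest initial segment whose order $P$ is at most $2^t$. If $P>2^{t-1}$, let $R$ be this segment.

Otherwise let $\mathbb Z_n$ be the next factor, so $n>2^t/P$. Choose $a\ge0$ with $2^t/6<3^aP\le2^t/2$, and then $b\ge0$ with $n/4<3^a2^b\le n/2$. Replace $\mathbb Z_n$ by $\mathbb Z_{3^a}\times\mathbb Z_{2^b}$, and let $R$ be the segment times $\mathbb Z_{3^a}$. ∎

The *length* of a group is the logarithm of its order.

**Lemma 5.** Let $G_0$ have length $u\ge t^{500}$. There are reals $d_0>\dots>d_L$, with $1\le L\le\log u$ and
$$u\le w^2d_0,\qquad d_{i-1}\le w^2d_i,\qquad q\log u\le d_L\le w^2q\log u,$$
and a group $B\preceq G_0$ with $|B|\ge|G_0|/4$, such that $B$ is the direct product of:

* *registers* $X_{i,\beta}$ ($0\le i\le L$, $\beta\in[t]^3$) and $Y_{i,j}$ ($1\le i\le L$, $j\in[t]$), where those at level $i$ have length in $[d_i,2d_i]$;
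* at least $u^{1/3}$ nontrivial cyclic groups, called *cells*.

*Proof.* Write $G_0$ as a product of nontrivial cyclic groups. Let $\mathbb Z_n$ be a largest factor and put $\ell=\log n$. Call the other factors *coarse*.

Take the longest product $3\cdot5\cdot7\cdots$ of consecutive odd primes that is at most $n/2$. Multiply it by the largest power of 2 that keeps it at most $n/2$. This gives $N\in(n/4,n/2]$. Replace $\mathbb Z_n$ by the prime-power factors of $\mathbb Z_N$, and call these *fine*. At most $\ell$ primes are used, and the power of 2 is smaller than the first unused odd prime. Hence each fine factor has length at most $3\log u$. Their total length is at least $\ell-2$.

List those of the numbers $u/w,u/w^2,\dots$ that are at least $q\log u$. Delete the one lying in $(\ell/w,\ell]$, if there is one. The remaining numbers are the $d_i$, and they satisfy the stated inequalities.

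Form each level-$i$ register by collecting factors until its length reaches $d_i$. Use coarse factors if $d_i>\ell$, and fine factors if $d_i\le\ell/w$. Each factor used has length at most $d_i$, so the register has length at most $2d_i$.

We check that the supply suffices. The total demand is at most $2(t^3+t)\sum d_i\le8u/t\le u/10$. Likewise, the demand for fine factors is at most $\ell/10$. If coarse factors are needed, then $\ell<u/w$, and their supply $u-\ell$ is enough. If fine factors are needed, then $\ell\ge w$, and their supply $\ell-2$ is enough.

The unused factors are the cells. If $\ell\le\sqrt u$, there are at least $(0.9u-2)/\sqrt u$ of them. If $\ell>\sqrt u$, there are at least $(0.9\sqrt u-2)/(3\log u)$ unused fine factors. Both numbers exceed $u^{1/3}$. ∎

Cells not needed below are absorbed into $X_{0,(1,1,1)}$. Level-0 registers then have length in $[d_0,u]$. For each $i\ge1$, every register at level $i-1$ has length at most $w^4d_i$.

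## 4. Three tools

### 4.1 Fingerprints

Fix a register $Y=Y_{i,j}$. Let $D$ be the largest integer with $8D\log D\le d_i$. Then $D\log D\ge d_i/16$ and $q/16\le D\le u$. Choose a prime $p\in(D^3,2D^3]$. Then $p>q$ and $p^D\le2^{d_i/2}$.

Identify a subset $Y^\circ\subseteq Y$ with $\mathbb F_p^D\times[\lfloor|Y|/p^D\rfloor]$. This is only an identification of sets and need not respect addition. The subset omits at most a $2^{-d_i/2}$ fraction of $Y$. Write $\bar y$ for the $\mathbb F_p^D$-component of $y\in Y^\circ$, and put $\bar y=0$ for other $y$.

Represent the elements of each $X_{i-1,\beta}$ injectively by lists of $16w^4$ vectors in $\{0,\dots,D-1\}^D$. This is possible because $16w^4D\log D\ge w^4d_i$. A tuple $x=(x_\beta)_{\beta\in[t]^3}$ then gives vectors $v_1,\dots,v_g$, where $g=16t^{19}\le e$.

For $z\in[q]$, let $\pi_{x,z}$ be the permutation of $Y$ that acts on $Y^\circ$ by
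$$\bar y\mapsto\bar y+\sum_{k=1}^g z^kv_k\pmod p ,$$
keeping the second component, and fixes all other points. Define the *fingerprint* $F(x_\beta,y)$ to be the list of pairs
$$\big(\|v\|^2,\ \langle v,\bar y\rangle\bmod p\big),$$
where $v$ runs through the vectors representing $x_\beta$, and $\|v\|^2$ is computed over the integers. A fingerprint has at most $112w^4\log u$ bits.

**Lemma 6.** Fix $x$, $y\in Y^\circ$, $\beta$, and $x'_\beta\neq x_\beta$. Then
$$F(x'_\beta,\pi_{x,z}(y))=F(x_\beta,\pi_{x,z}(y))$$
holds for at most $e$ values $z\in[q]$.

*Proof.* Some vector $v_k$ of $x_\beta$ differs from the corresponding vector $v'$ of $x'_\beta$. If their norms differ, the fingerprints never agree. Otherwise, agreement requires
$$\Big\langle v_k-v',\ \bar y+\sum_{l=1}^g z^lv_l\Big\rangle\equiv0\pmod p .$$
The coefficient of $z^k$ is $\langle v_k-v',v_k\rangle=\tfrac12\|v_k-v'\|^2$, an integer strictly between $0$ and $p$. So $z$ is a root of a nonzero polynomial of degree at most $e$ over $\mathbb F_p$. ∎

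### 4.2 Tables

On each cell $\mathbb Z_n$, fix a colouring $\chi$ with at most three colours such that $\chi(y)\ne\chi(y+1)$ for all $y$. Put $\mu=\lfloor(\log u)/4\rfloor$.

An *address* is a bit string of fixed length, padded and divided into $\mu$-bit pieces. A *table* has one row of cells for each piece, and the cells in a row are indexed by $\{0,1\}^\mu$. An address thus selects one cell in each row.

* To **read** the table at $a$, list the colours of the cells selected by $a$. This gives two bits per row.
* To **mark** the table with $(a,\theta)$, where $\theta\in\{0,1\}$, add $\theta$ to every cell *not* selected by $a$.

Marking with $(a,\theta)$ does not change the reading at $a$.

**Lemma 7.** Fix the initial contents of a table, an additive shift of its cells, and addresses $a'\neq a$. Mark the table with $(a,\theta)$. For at most one $\theta$ does the reading of the shifted table at $a'$ equal the reading of the unshifted table at $a$.

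*Proof.* Take a row in which $a$ and $a'$ select different cells. The colour read at $a$ does not depend on $\theta$. The colour read at $a'$ is $\chi(y+\theta)$ for a fixed $y$, and so takes different values at $\theta=0$ and $\theta=1$. ∎

We allocate the following disjoint tables, for $\beta\in[t]^3$ and $j,k,l\in[t]$.

* A *first table* $(\beta,j,k)$ has addresses of $\lfloor t^{30}\log^2u\rfloor$ bits. Its readings have at most $t^{31}\log u$ bits.
* A *second table* $(\beta,j,k,l)$ has addresses of $\lfloor t^{31}\log u\rfloor$ bits. Its readings have at most $t^{32}$ bits.

Together they use at most $t^{39}u^{1/4}\log u$ cells. This is at most $u^{1/3}$, since $u\ge t^{500}$.

We group the $Y$-registers and tables into *bundles* $W_{i,j,k}$, for $0\le i\le L$ and $j,k\in[t]$.

* For $i\ge1$, the bundle $W_{i,j,k}$ is $Y_{i,j}$, whatever $k$ is.
* The bundle $W_{0,j,k}$ is the product of all first tables $(\cdot,j,k)$ and all second tables $(\cdot,j,\cdot,k)$.

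Every coordinate of $B$ outside the $X$-registers lies in a bundle.

### 4.3 Auxiliary functions

**Lemma 8.** There are functions with the following properties.

* **(P1)** Functions $\rho_1,\dots,\rho_t:R\to[q]$ such that, for any sets $Z_1,\dots,Z_t\subseteq[q]$ of size at most $e$, at most $q$ elements $r$ satisfy $\rho_j(r)\in Z_j$ for all $j$.
* **(P2)** For each register $X=X_{i,\beta}$, functions $h_1,\dots,h_q:W_{i,\beta_1,\beta_2}\to X$ such that, for all $y\ne y'$ and $\gamma\in X$, at most $e$ indices $z$ satisfy $h_z(y')-h_z(y)=\gamma$.

Independent $q$-good functions $\rho_j$ and 2-good functions $h_z$ have these properties with probability at least $1-2^{1-t}$.

*Proof.* For (P1), take a union bound over sets $Z_j$ of size exactly $e$ and over $q$-subsets of $R$. The failure probability is at most
$$q^{et}\,2^{tq}\,(2e/q)^{tq}=\big(q^e(4/t)^q\big)^t\le2^{-t}.$$

For (P2), the bundle has order at most $|X|^{w^2}$, and $|X|\ge u^q\ge(2q)^2$. The failure probability for one register is at most
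$$|X|^{2w^2+1}(2q/|X|)^e\le|X|^{-1}\le u^{-q}.$$
There are at most $u$ registers, and $u^{1-q}\le2^{-t}$. ∎

## 5. The digest

Label the elements $r\in R$ by distinct bit strings $(r_1,\dots,r_t)$. Put $\xi_j(r)=(\rho_j(r),r_j)$, which takes at most $2q$ values.

Let $S\subseteq B$ consist of the elements whose $Y_{i,j}$-coordinate lies in $Y_{i,j}^\circ$ for all $i,j$. Then $|S|\ge(1-u\cdot u^{-q/2})|B|\ge|B|/2$.

### The maps

Write $x_{i,\beta}$ and $y_{i,j}$ for the contents of the registers, and put $x_i=(x_{i,\beta})_\beta$. The map $\Pi_r$ performs four steps in order, each for all values of the indices.

1. Replace $y_{i,j}$ by $\pi_{x_{i-1},\rho_j(r)}(y_{i,j})$.
2. Using the new $y_{i,j}$, form the address
$$a_{\beta,j}=\big(F(x_{0,\beta},y_{1,j}),\ \dots,\ F(x_{L-1,\beta},y_{L,j}),\ x_{L,\beta}\big),$$
which fits in $t^{30}\log^2u$ bits. Mark first table $(\beta,j,k)$ with $(a_{\beta,j},r_k)$. Let $b_{\beta,j,k}$ be its reading at $a_{\beta,j}$.
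3. Mark second table $(\beta,j,k,l)$ with $(b_{\beta,j,k},r_l)$. Let $c_{\beta,j,k,l}$ be its reading at $b_{\beta,j,k}$.
4. Add $h_{\rho_{\beta_3}(r)}(\omega)$ to register $X_{i,\beta}$. Here $\omega$ is the current content of $W_{i,\beta_1,\beta_2}$, and the functions $h_z$ are those belonging to $X_{i,\beta}$.

The map $\Pi_r$ is a permutation. Step 4 leaves the bundles unchanged, so it can be undone. We can then recompute the strings $a$ and $b$, undo the markings, and undo Step 1.

To compute $\mathrm{Dig}(r,\cdot)$ on any element of $B$, first undo Step 4 using $r$. Then form the strings $a$, $b$, $c$ as in Steps 2 and 3, reading the tables but not marking them. Output the list of all the strings $c_{\beta,j,k,l}$. On input $\Pi_r(s)$, this reproduces the strings computed by the encoder.

**Proposition 9.** These maps satisfy (A) and (B) with $\Lambda=t^{500}$.

*Proof.* Fix $s\in S$, $\delta$ and $\Delta$. Unprimed symbols denote the values in the encoding of $s$, with $x_{i,\beta}$ the original register content. Primed symbols denote the values in the computation of $\mathrm{Dig}(r+\delta,\Pi_r(s)+\Delta)$. All are regarded as functions of $r$.

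**Dependence on $r$.** The $x_{i,\beta}$ are constant. The new $y_{i,j}$ and the strings $a_{\beta,j}$ depend only on $\rho_j(r)$. So does $b_{\beta,j,k}$, since marking does not change the reading at the marked address. It follows that the final content of $W_{i,j,k}$ depends only on $\xi_j(r)$ and $\xi_k(r)$.

Let $\omega$ be the final content of $W=W_{i,\beta_1,\beta_2}$. Let $\Delta_W$ and $\Delta_{i,\beta}$ be the components of $\Delta$ in $W$ and $X_{i,\beta}$. Then
$$x'_{i,\beta}=x_{i,\beta}+\Delta_{i,\beta}+h_{\rho_{\beta_3}(r)}(\omega)-h_{\rho_{\beta_3}(r+\delta)}(\omega+\Delta_W).\tag{1}$$
Following the computation of the digest, we obtain:

> $(*)$ Each of $x'_{i,\beta}$, $a'_{\beta,j}$, $b'_{\beta,j,k}$, $c'_{\beta,j,k,l}$ is determined by the values $\xi_\nu(r)$ and $\xi_\nu(r+\delta)$, where $\nu$ runs through those of $\beta_1,\beta_2,\beta_3,j,k,l$ that occur in its subscript.

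**Condition (B).** The digest consists of $t^6$ strings of at most $t^{32}$ bits. Once $\delta$ is fixed, $(*)$ says that each string is a function of a prescribed quantity taking at most $(2q)^{12}$ values. This quantity does not depend on $s$ or $\Delta$. Let $\mathcal F$ consist of all functions of this form, for all $\delta$. Then
$$\log|\mathcal F|\le t+t^{38}(2q)^{12}\le t^{500}.$$

**Condition (A).** Now let $\delta=0$ and $\Delta\ne0$. We show that a discrepancy passes from $x$ to $a$, then to $b$, then to $c$, discarding few values of $r$ at each stage.

*Stage 1. There is a level $i$, independent of $r$, with two properties. First, either $i=L$ or $\Delta$ vanishes on every $Y_{i+1,j}$. Second, for all but $4q^3$ values of $r$, we have $x'_{i,\beta}\ne x_{i,\beta}$ for some $\beta$.*

If $\Delta$ vanishes on all bundles, then (1) gives $x'_{i,\beta}=x_{i,\beta}+\Delta_{i,\beta}$. Any level with some $\Delta_{i,\beta}\ne0$ will do.

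Otherwise, let $i$ be the largest level containing a bundle $W=W_{i,j,k}$ with $\Delta_W\ne0$. The first property holds by maximality. Fix $\xi_j(r)$ and $\xi_k(r)$, in one of at most $4q^2$ ways. This fixes $\omega$. For $\beta=(j,k,l)$, the equality $x'_{i,\beta}=x_{i,\beta}$ says that
$$h_z(\omega+\Delta_W)-h_z(\omega)=\Delta_{i,\beta},\qquad\text{where }z=\rho_l(r).$$
By (P2), this confines $\rho_l(r)$ to at most $e$ values. By (P1), it holds for all $l$ for at most $q$ elements $r$.

*Stage 2. For all but $t^3(2q)^3q$ of the remaining $r$, some $a'_{\beta,j}\ne a_{\beta,j}$.*

If $i=L$, this is immediate, because the address contains $x_{L,\beta}$. Let $i<L$. Fix $\beta$, and fix values of $\xi_{\beta_1},\xi_{\beta_2},\xi_{\beta_3}$ for which $x'_{i,\beta}\ne x_{i,\beta}$. By $(*)$, this fixes $x'_{i,\beta}$.

The register $Y_{i+1,j}$ is not shifted. So by Lemma 6, the equality $a'_{\beta,j}=a_{\beta,j}$ confines $\rho_j(r)$ to at most $e$ values. By (P1), it holds for all $j$ for at most $q$ elements $r$.

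*Stage 3. For all but $t^4(2q)^4$ of the remaining $r$, some $b'_{\beta,j,k}\ne b_{\beta,j,k}$.*

Fix $(\beta,j)$, and fix values of the corresponding $\xi_\nu$ for which $a'_{\beta,j}\ne a_{\beta,j}$. This fixes both addresses. By Lemma 7, the equality $b'_{\beta,j,k}=b_{\beta,j,k}$ allows at most one value of $r_k$. So it holds for all $k$ for at most one $r$.

*Stage 4. For all but $t^5(2q)^5$ of the remaining $r$, some $c'_{\beta,j,k,l}\ne c_{\beta,j,k,l}$.*

Fix $(\beta,j,k)$, and fix values of the corresponding $\xi_\nu$ for which $b'_{\beta,j,k}\ne b_{\beta,j,k}$. By Lemma 7 applied to the second tables, equality for all $l$ again allows at most one $r$.

The digests therefore agree for at most
$$4q^3+8t^3q^4+16t^4q^4+32t^5q^5\le t^{500}$$
values of $r$. ∎

## 6. Proof of Theorem 1

Choose the least sufficiently large $t$ with $6t^{501}2^{-t}\le\epsilon$. Then $t=\kappa+O(\log(\kappa+1))$. It suffices to construct a code with at least $|G|/2^{2t+7}$ messages. If $|G|<2^{2t+7}$, a single codeword does this.

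Otherwise, two applications of Lemma 4 give $G\succeq R\times G_0\times T$, with $R$ and $T$ as in Section 2 and $|G_0|\ge|G|/2^{2t+4}$. Let $u=\log|G_0|$ and $\Lambda=t^{500}$.

* If $u<t^{500}$, take $S=B=G_0$, let every $\Pi_r$ be the identity, and put $\mathrm{Dig}(r,y)=y$. Condition (A) is clear. Every $f_{s,\delta,\Delta}$ is one of $2^u$ constant functions, so (B) holds.
* If $u\ge t^{500}$, use Lemma 5 and Proposition 9. Here $|S|\ge|G_0|/8$.

In both cases Lemma 3 gives a code with at least $|G|/2^{2t+7}$ messages. A nonzero shift takes a uniformly random element of $A_s$ to a codeword with probability at most
$$\frac{7t^{500}+9t}{|R|}\le\frac{6t^{501}}{2^t}\le\epsilon .$$
Transferring the code to $G$ proves the bound and property 1.

**Property 2.** Suppose the domain and range $Z$ of a required random function both have size at most $2^N$. Evaluate a random polynomial of degree less than $k$ over $\mathbb F_{2^N}$, read the value as an integer, and reduce it modulo $|Z|$. The resulting function is $k$-good. In every use above, $k$ and $N$ are polynomial in $\log|G|$. The total failure probability in Lemmas 3 and 8 is at most $3\cdot2^{-t}\le\epsilon$.

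All primes used are at most $2u^3$ and can be found by sieving. All identifications use mixed-radix representation or the Chinese remainder theorem. Thus $\Pi_r$, $\Pi_r^{-1}$ and $\mathrm{Dig}$ are computable in polynomial time. On input $(r,y,\tau)$, the decoder outputs $\Pi_r^{-1}(y)$ if this lies in $S$ and $\tau=H(r,\mathrm{Dig}(r,y))$. It rejects otherwise, and also rejects elements of $G$ outside the image of $R\times B\times T$.

**Property 3.** If $G=\mathbb F_2^N$, each register $X$ is the additive group of a field with more than $q$ elements. Represent a bundle value $y$ injectively as $(y_1,\dots,y_e)\in X^e$. Choose distinct $\alpha_1,\dots,\alpha_q\in X$ and put $h_z(y)=\sum_{k=1}^e y_k\alpha_z^k$. Counting roots gives (P2).

The sizes of $R$, $T$, $\Sigma$ and the explicit family $\mathcal F$ are bounded in terms of $t$. So the $\rho_j$ and $H$ can be found by exhaustive search in time depending only on $\epsilon$. ∎

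## 7. Proof of Theorem 2

We add a third attack to the two in [10], using the standard link between tricoloured sum-free sets and triangle removal (compare [8]). We need the theorem of Ruzsa and Szemerédi [11]: a graph on $N$ vertices in which every edge lies in exactly one triangle has $o(N^2)$ edges.

Consider a code with $m\ge2$ messages in a group of order $n$. Call $g\in A_s$ *heavy* if $\Pr[E(s)=g]>\epsilon/2$. Let $S'$ be the set of messages with at least two heavy encodings. For $s\in S'$, choose distinct heavy encodings $x_s,y_s$, and put $z_s=x_s-y_s$.

We claim that, for $a,b,s\in S'$,
$$x_a-y_b=z_s\quad\Longrightarrow\quad a=b=s .$$
If one of $a,b$ equals $s$, then so does the other, because the blocks are disjoint. If neither does, then $\Delta=x_a-x_s=y_b-y_s$ moves both $x_s$ and $y_s$ into other blocks. This attack succeeds with probability greater than $\epsilon$, which is impossible. The claim follows, and in particular the $z_s$ are distinct.

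Take three copies $V_1,V_2,V_3$ of $G$. For each $g\in G$ and $s\in S'$, join

* $g\in V_1$ to $g+x_s\in V_2$,
* $g\in V_2$ to $g-y_s\in V_3$,
* $g\in V_3$ to $g-z_s\in V_1$.

By the claim, each of these $3n|S'|$ edges lies in exactly one triangle. Hence $|S'|=o(n)$.

The guessing attack shows that every encoding has probability at most $\epsilon$. For $s\notin S'$ we therefore have $1\le\epsilon+(|A_s|-1)\epsilon/2$, that is, $|A_s|\ge(2-\epsilon)/\epsilon$. Finally, a uniformly random nonzero shift, applied to any fixed message $s$, gives
$$\epsilon\ \ge\ \frac{\sum_{s'\ne s}|A_{s'}|}{n-1}\ \ge\ \frac{(m-|S'|-1)(2-\epsilon)}{\epsilon n}.$$
Rearranging proves the theorem. ∎

## 8. What remains

For long messages, the optimal redundancy lies between $2\kappa+\log(2-2^{-\kappa})-o(1)$ and $2\kappa+O(\log(\kappa+1))$. We do not determine whether the second-order term is bounded. The constants in the construction are very large and have not been optimized, so the codes do not compete with [4] at practical lengths.
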